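\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\title[$\alpha\pi$ modulo one for every $q$]{The distribution of $\alpha\pi$ modulo one in $\Fq(T)$: an exponent above $\frac13$ for every $q$}
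\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For irrational $\alpha\in\Fq((1/T))$ and $\theta<\frac13$, the Riemann Hypothesis gives infinitely many irreducible $\pi$ with $\nrm{\alpha\pi}<|\pi|^{-\theta}$. Molla recently passed $\frac13$, with an asymptotic formula, when $q$ is a sufficiently high power of an odd prime. We remove all hypotheses on the field. There is an absolute constant $\delta>0$ such that the formula holds up to the exponent $\frac13+\delta$ for every $q$, including $q=2$ and all other primes. The main tools are a fourth moment estimate for the M\"obius function and an asymptotic formula for smooth values of Wronskians.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In what follows $\Fq$ is any finite field, $p$ is its characteristic, and $\varepsilon,\eta$ are small fixed positive numbers.

For a real irrational $\alpha$, one asks for which $\theta$ there are infinitely many primes $P$ with $\nrm{\alpha P}<P^{-\theta}$. Work of Vinogradov, Vaughan~\cite{Va}, Harman, Jia, and Heath-Brown and Jia~\cite{HBJ} led to the theorem of Matom\"aki~\cite{Mat} that every $\theta<\frac13$ is admissible. This is also what the Generalised Riemann Hypothesis gives directly. Leung and Sachpazis~\cite{LS} pass $\frac13$ assuming Siegel zeros, and they report that Maynard has obtained some exponent above $\frac13$ in unpublished notes.

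Over $\Fq(T)$ the exponent $\frac13$ is due to Baier and Molla for odd $q\ge7$, and it holds for all $q$ by~\cite[Theorem~1.6]{Mo}. Using M\"obius estimates of Sawin and Shusterman (see~\cite{SS}), Molla~\cite{Mo} proved an asymptotic formula beyond $\frac13$ and deduced every exponent below $\sqrt2-1$. He needs $p$ odd and $q$ large in terms of $p$ and the exponent. The smallest field in his table has $3^{11}$ elements, and he leaves the case of prime $q$ open. Here we pass $\frac13$ over every finite field.

\subsection{The function field setting}
For $x\in\Fq((1/T))$ let $|x|=q^{\deg x}$, and let $\nrm x$ be the distance from $x$ to $\Fq[T]$. A \emph{prime} is a monic irreducible polynomial. For $\alpha\notin\Fq(T)$, let $\theta(\alpha)$ be the supremum of those $\theta$ for which infinitely many primes satisfy $\nrm{\alpha\pi}<|\pi|^{-\theta}$. With $\M_n$ the set of monic polynomials of degree $n$, the \emph{Diophantine sets} of~\cite{Mo} are
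\[
\V_n(\alpha,\kappa)=\{v\in\M_n:\ \nrm{\alpha v}<q^{-\kappa}\}.
\]
Let $0=d_0<d_1<\cdots$ be the degrees of the convergent denominators of $\alpha$, and put
\[
\Delta_\alpha(X)=\min_{i\ge0}|X-2d_i|.
\]
This is at most the quantity $E_\alpha(X)$ of~\cite{Mo}, the larger of the degrees of the two partial quotients at scale $X$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ with the following property. For every prime power $q$ and every $\eta>0$ there is $c=c(q,\eta)>0$ such that
\begin{equation}\label{eq:main}
\sum_{v\in\V_n(\alpha,\kappa)}\Lambda(v)=q^{n-\kappa}\bigl(1+O_{q,\eta}(q^{-cn})\bigr)
\end{equation}
for all $\alpha\in\Fq((1/T))\setminus\Fq(T)$ and all integers $n,\kappa\ge1$ with
\begin{equation}\label{eq:range}
\kappa\le(\tfrac13+\delta)n,\qquad\kappa+\Delta_\alpha(n+\kappa)\le(1-\eta)n.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:all}
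For every prime power $q$ and every $\alpha\in\Fq((1/T))\setminus\Fq(T)$ we have $\theta(\alpha)\ge\frac13+\delta$.
\end{corollary}

\emph{Comparison.} Formula~\eqref{eq:main} is the conclusion of~\cite[Theorems~1.2 and~1.3]{Mo}, now with no condition on $p$ or $q$. The Diophantine hypothesis of either of those theorems implies the second condition in~\eqref{eq:range}. That condition is sharp apart from $\eta$: if its left side exceeds $n$, then by~\cite[Lemma~3.3]{Mo} the Diophantine set is empty or consists of all the multiples in $\M_n$ of one polynomial. On the other hand, our $\delta$ is very small. For large $q$ a much wider range follows easily from known results (Proposition~\ref{prop:large}); we use this only to make $\delta$ independent of $q$. The substance of Theorem~\ref{thm:main} lies in the small fields, where the cohomological estimates of~\cite{Sa,SS} are weaker than the trivial bound.

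These estimates are replaced by the following result.

\begin{theorem}\label{thm:moment}
For every $q$ and $0<\varepsilon<1$ there is $c>0$ such that the following holds for large $N$ and $1\le H\le(1-\varepsilon)N$. There is a set $\HH\subset\M_H$, consisting of all products of $O_{q,\varepsilon}(1)$ primes of certain distinct degrees, each at least $\min(H,cN)$, such that
\[
\sum_{y\bmod F}\Bigl|\sum_{\substack{h\in\HH,\ f\in\M_N\\(h,fF)=1,\ f\equiv hy\bmod F}}\mu(f)\Bigr|^4\le q^{o(N)}|F|K^2
\]
for every polynomial $F$ for which $K=q^{H+N}/|F|$ satisfies $1\le K\le q^{cN}$.
\end{theorem}

\subsection{The idea of the proof}
When $\kappa$ is near $n/3$, the Diophantine set consists of the $v\equiv zA\bmod F$ with $z$ short, for a modulus $F$ of degree about $2n/3$. Vaughan's identity leads to $v=mf$ with $f$ weighted by $\mu$. We arrange that $z$ has a factor $h$ for which the fractions $f/h$ cover each residue about $K$ times. The other variables then occupy a proportion about $1/K$ of the residues. A second moment bound gives the exponent $\frac13$ exactly, while the fourth moment gains $K^{1/4}$.

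Translating $y$ by $gs^p$ translates $f$ by $ghs^p$. For odd $p$, the function $s\mapsto\mu(f+Gs^p)$ is a shifted quadratic character modulo the Wronskian of $f$ and $G$. This structure was found by Conrad, Conrad and Gross~\cite{CCG}, who also treat characteristic $2$ by lifting, and it underlies~\cite{SS}. If the Wronskian has only small prime factors, the van der Corput method of Heath-Brown~\cite{HB1} and Graham and Ringrose~\cite{GR} gives cancellation over any field. So we show that almost every pair $(f,h)$ has the expected proportion of directions with smooth Wronskian.

\subsection{Organisation of the paper}
Sections~\ref{sec:prelim}--\ref{sec:weil} contain standard tools and the easier ranges. Section~\ref{sec:mobius} treats $\mu(f+Gs^p)$, and Section~\ref{sec:wr} counts smooth Wronskians. The two theorems are proved in Sections~\ref{sec:moment} and~\ref{sec:proof}. Section~\ref{sec:limits} says what remains open.

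\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\A_k$ be the space of polynomials of degree less than $k$. A dot denotes $d/dT$, and $\Wr(f,G)=\dot fG-f\dot G$. We put $x^+=\max(x,0)$, and use $\E$ and $\PP$ for averages and probabilities. Implied constants may depend on $q,\varepsilon,\eta$. We write $X\lesssim Y$ for $|X|\le q^{o(n)}Y$, with $N$ in place of $n$ in Sections~\ref{sec:wr} and~\ref{sec:moment}. A nonzero $F$ of degree $O(n)$ has $\lesssim1$ divisors. Hence $\A_k$ and $\M_k$ each contain $q^k\varphi(F)/|F|+O(q^{o(n)})$ elements coprime to $F$.

Characters of a finite $\Fq$-vector space are indexed by linear forms $\xi$, and Fourier coefficients are normalised by $\sum_\xi|\hat\beta(\xi)|^2=\E|\beta|^2$. For this purpose $\M_k$ is identified with $\A_k$.

\subsection{Classes and characters}
For $\deg s\le j\le X$, a \emph{class of modulus $s$ and level $j$} in $\M_X$ is a coset of $s\A_{X-j}$. It is specified by a residue modulo $s$ and the $j-\deg s$ coefficients following the leading one. These data form a monoid with $q^j$ elements, independent of $X$. The invertible classes are those coprime to $s$. For a nontrivial character $\chi$ of their group, Weil's Riemann Hypothesis gives (see~\cite{Ha,Rh})
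\begin{equation}\label{eq:RH}
\sum_{v\in\M_a}\Lambda(v)\chi(v)\ll jq^{a/2},\qquad\E_{\deg\pi=a}\,\chi(\pi)\ll jq^{-a/2}.
\end{equation}

\subsection{Lattices}
We use reduction theory over a polynomial ring in one variable~\cite{Mah,Fo}. The \emph{height} of a vector is the largest degree of a coordinate. A lattice of rank $r$ has successive minima $e_1\le\dots\le e_r$. Its vectors of height less than $k$ form an $\Fq$-space of dimension $\sum_i(k-e_i)^+$, and $\sum_ie_i$ is the height of the exterior product of a basis. For the lattice orthogonal to independent vectors $y_1,\dots,y_j$, this sum is the height of $y_1\wedge\dots\wedge y_j$ after removal of its content.

\section{Diophantine sets}\label{sec:dioph}

Write $\V=\V_n(\alpha,\kappa)$ and $\Delta=\Delta_\alpha(n+\kappa)$, and assume $\kappa+\Delta<n$. Choose $j$ with $d_j+d_{j+1}\le n+\kappa<d_{j+1}+d_{j+2}$, and let $B,A$ be the monic convergent denominators of degrees $d_j,d_{j+1}$. They are coprime. The integers $u=\deg A-\kappa$ and $w=n-\deg A$ are positive, and
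\[
u+w=n-\kappa,\qquad|u-w|=\Delta,\qquad u+\deg B\le n.
\]
By~\cite[Lemma~3.3]{Mo}, which holds for all $q$, the map $(U,W)\mapsto UB+WA$ is a bijection from $\A_u\times\M_w$ to $\V$.

\begin{lemma}\label{lem:modulus}
Let $r\ne0$ have degree $\rho>w-u$, and put $F=rA+B$. Then $(A,F)=1$, and $(U,W)\mapsto(UB+WA,\,W-rU)$ is a bijection from $\A_u\times\M_w$ to
\[
\{(v,z)\in\M_n\times\A_{u+\rho}:\ v\equiv zA\bmod F\}.
\]
\end{lemma}

\begin{proof}
We have $UB+WA=UF+(W-rU)A$. Conversely, if $v=UF+zA$, then $\deg UF<u+\rho+\deg A$, so $U\in\A_u$. Then $\deg UB<n$, which forces $W=z+rU\in\M_w$.
\end{proof}

\begin{lemma}\label{lem:typeI}
For $k\le n-\kappa-\Delta$ we have
$\sum_{D\in\M_k}\bigl|\#\{v\in\V:D\mid v\}-q^{n-\kappa-k}\bigr|\lesssim q^{k+\Delta}$.
\end{lemma}

\begin{proof}
Put $m=\min(u,w)$, so that $k\le2m$. The lattice $\{(U,W):D\mid UB+WA\}$ has minima with $e_1+e_2=k$. If $e_2\le m$, then $\A_m^2$ meets all its cosets and the term for $D$ vanishes. Otherwise $e_1<k-m$, and the term is at most $q^{\Delta+m-e_1}$. For each $e_1$ there are $\lesssim q^{2e_1}$ such $D$, since $D$ divides $UB+WA$ for a vector of height $e_1$. This value is nonzero because $e_1<\deg A$.
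\end{proof}

\section{The Weil range and squarefree moduli}\label{sec:weil}

\begin{proposition}\label{prop:weil}
Formula~\eqref{eq:main} holds if $\kappa+\Delta\le(1-\eta)n$ and $3\kappa-\Delta\le(1-\eta)n$.
\end{proposition}

\begin{proof}
Put $m=\min(u,w)=\frac12(n-\kappa-\Delta)$. Fixing the shorter of $U,W$ splits $\V$ into $q^m$ classes of level $\kappa+m$ and of modulus $A$ or $B$. A class is invertible exactly when the fixed variable is coprime to the modulus, and the other classes contribute $O(n)$ in all. Expand the indicator of the invertible ones in characters. The trivial character gives $q^{n-\kappa}(1+O(q^{-m+o(n)}))$. By Cauchy--Schwarz the coefficients have absolute sum at most $q^{m/2}$. So by~\eqref{eq:RH} the other characters give $O(nq^{(n+m)/2})$, and $\frac12(n+m)=n-\kappa+\frac14(3\kappa-\Delta-n)$.
\end{proof}

The next statement is a small variant of the argument in~\cite[\S5]{Mo}.

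\begin{proposition}\label{prop:large}
Let $0<\lambda<1$ and $q>e^24^{1/(1-\lambda)}\bigl(\frac1{1-\lambda}-\frac12\bigr)^2$. Then~\eqref{eq:main} holds, with constants depending also on $\lambda$, if $n+\kappa+\Delta\le(2\lambda-\eta)n$.
\end{proposition}

\begin{proof}
Put $\rho=(w-u)^++\lfloor\eta n/2\rfloor$. By Carmon~\cite[Theorem~2.2]{Ca}, the proportion of $r\in\A_{\rho+1}$ with $rA+B$ squarefree is $\prod_{\pi\nmid A}(1-|\pi|^{-2})+o(1)$, which exceeds $1/q$. So some $r$ of degree $\rho$ gives a squarefree $F$, and $\deg F\le\lambda n$. By Sawin~\cite[Theorem~1.2]{Sa}, the sum of $\Lambda$ over the elements of $\M_n$ in any invertible residue class modulo $F$ is $(1+O(q^{-cn}))q^n/\varphi(F)$. Sum this over the classes in Lemma~\ref{lem:modulus}.
\end{proof}

\section{The M\"obius function along linear sequences}\label{sec:mobius}

Put $Q=p$ if $p$ is odd and $Q=8$ if $p=2$. Let $\pi$ be a prime with root $z$, and let $\mathbb F_\pi=\Fq(z)$. An \emph{elementary factor at $\pi$ with shift $x\in\mathbb F_\pi$} is a function of $s\in\Fq[T]$ of the form
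\[
\pm\chi(s(z)+x)\quad(p\text{ odd}),\qquad\pm(-1)^{\Tr(c/(s(z)+x))}\quad(p=2).
\]
Here $\chi$ is the quadratic character, $\Tr$ is the trace to $\mathbb F_2$, $c\in\mathbb F_\pi^\times$, and the value at a pole is $0$.

\begin{lemma}\label{lem:local}
Let $f,G$ be coprime and monic, with $\tau=\deg f-\deg G>0$ and $\tau\equiv1\bmod p$. Write $\Wr(f,G)=b_1\cdots b_k$ with pairwise coprime monic $b_i$. There are functions $\Phi_i:\Fq[T]/b_i\to\{0,\pm1\}$ and a fixed sign such that
\[
\mu(f+Gs^Q)=\pm\Phi_1(s)\cdots\Phi_k(s)\qquad(Q\deg s<\tau).
\]
Let $\pi\nmid G$ and expand $f/G=\sum_j\phi_j(T-z)^j$. If $p$ is odd and $b_i=\pi$, or if $p=2$, $b_i=\pi^2$ and $\phi_2\ne0$, then $\Phi_i$ is an elementary factor with shift $\phi_0^{1/Q}$.
\end{lemma}

\begin{proof}
Let $\mathbb W$ be the ring of Witt vectors of $\Fq$. Choose a quadratic character $\vartheta$ of $\mathbb W^\times$ which is $-1$ on the square class defining the unramified quadratic extension, and extend it by zero. It is periodic modulo $Q$, and $\vartheta(1+4c)=(-1)^{\Tr\bar c}$ if $p=2$. By the Stickelberger--Swan theorem~\cite{Sw}, every monic $P\in\mathbb W[T]$ satisfies $\mu(\bar P)=(-1)^{\deg P}\vartheta(\operatorname{disc}P)$.

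Lift $f,G,s$ to $\mathbb W[T]$, preserving degrees and keeping $f,G$ monic, and take $P=\tilde f+\tilde G\tilde s^Q$. Then $\Wr(P,\tilde G)\equiv\Wr(\tilde f,\tilde G)\bmod Q$. By Hensel's lemma $\Wr(\tilde f,\tilde G)=\tau\tilde b_1\cdots\tilde b_k$ with monic lifts $\tilde b_i$. Taking norms from $\mathbb W[T]/P$ gives
\[
\Res(P,\tilde G)\Res(P,\dot P)\equiv\pm\tau^{\deg f}\prod_i\Res(\tilde b_i,P)\pmod Q.
\]
The unit $\Res(P,\tilde G)=\pm\Res(\tilde G,\tilde f)$ does not depend on $s$. So we may take $\Phi_i(s)=\vartheta(\Res(\tilde b_i,P))$. This depends only on $s$ modulo $b_i$, since elements congruent modulo $p$ have $Q$-th powers congruent modulo $Q$. For odd $p$ and $b_i=\pi$ it equals $\pm\chi(\phi_0+s(z)^p)$, as required.

Let $p=2$ and $b_i=\pi^2$. Over the Witt vectors $\mathbb W'$ of $\mathbb F_\pi$, put $t=T-\tilde z$. The factor of $\tilde b_i$ reducing to $t^2$ has the form $\beta=(t+a)^2-a'$ with $a'\equiv a^2\bmod2$. In $\mathbb W'[[t]]$ write
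\[
\tilde f/\tilde G\equiv c_0+c_1(t+a)+\beta\cdot(c_2+c_3(t+a))\pmod{\beta^2}.
\]
The derivative is divisible by $\beta$, so $c_2=0$ and $c_1=-2c_3a'$. Hence $\phi_0=\bar c_0$ and $\phi_2=\bar a\bar c_3$, so $c_3$ and $a'$ are units. Since $t^2\equiv0$ modulo $(2,\beta)$, we have $\tilde s^8\equiv S:=\tilde s(\tilde z)^8$ modulo $(8,\beta)$. Thus the norm of $P/\tilde G$ from $\mathbb W'[t]/\beta$ to $\mathbb W'$ is $(c_0+S)^2-4c_3^2a'^3$ modulo $8$. It follows that $\Phi_i(s)=\pm(-1)^{\Tr(c/(\phi_0+s(z)^8)^2)}$ with $c\ne0$. Finally, take the sixteenth root inside the trace.
\end{proof}

\begin{lemma}\label{lem:vdc}
Let $\Phi_0$ be a product of between one and four elementary factors at $\pi$, the first shift being different from the others. For $1\le i\le k$, let $|\Phi_i|\le1$ have a period $b_i$ coprime to $\pi$, with $\deg(b_i\pi)\le M$. Then
\[
\E_{s\in\A_M}\Phi_0(s)\Phi_1(s)\cdots\Phi_k(s)\ll_k|\pi|^{-2^{-k-1}}.
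\]
\end{lemma}

\begin{proof}
Replace $s$ by $s+\sum b_it_i$ and average over $t_i\in\A_{\deg\pi}$. The factor $\Phi_i$ does not depend on $t_i$. So $k$ applications of Cauchy--Schwarz bound the $2^k$-th power of the absolute value of our average by
\[
\E_{s,t_1,\dots,t_k\in\mathbb F_\pi}\prod_{\omega\in\{0,1\}^k}\Phi_0(s+\omega\cdot t).
\]
For all but a proportion $O_k(1/|\pi|)$ of the $t$, the first shift occurs exactly once in this product. The average over $s$ is then $O_k(|\pi|^{-1/2})$ by Weil's bound~\cite{We}, for a quadratic character of a polynomial with a simple zero or an additive character of a rational function with a simple pole.
\end{proof}

\section{Smooth Wronskians}\label{sec:wr}

Fix $0<\varepsilon<1$ and let $N$ be large. Let $\tau$ be the largest integer at most $\varepsilon N/10$ with $\tau\equiv1\bmod p$, and put $\ell=\lfloor\tau/(100Q)\rfloor$.

A \emph{random product} is a product of $O(1)$ independent primes, each uniform among the primes of a prescribed degree at most $3\ell$. It is \emph{rough} if all these degrees exceed $\ell$. Every integer in $[3\ell,3N]$ is the degree of a rough random product, even if repeated degrees and $O(1)$ given degrees are forbidden. So we assume that \emph{all prescribed degrees in this section and the next are distinct}, except in independent copies, which are marked by a dash. A random product of degree $X$ takes each value with probability $\lesssim q^{-X}$.

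Let $G$ be a random product of degree $d\in[N/2,N]$. For $f\in\M_{d+\tau}$, the polynomial $\Wr(f,G)$ is monic of degree $J=2d+\tau-1$, and it is a square if $p=2$. Let $D_0$ be uniform in $\M_\ell$, and let $D_1,r$ be rough random products, all independent. We define a weight $0\le\sigma\lesssim1$ as follows, densities being relative to the uniform probability measure.
\begin{itemize}
\item If $p=2$, then $\sigma(D^2)$ is the density of $D_0D_1$ at $D\in\M_{J/2}$.
\item If $p$ is odd, then $\sigma$ is the density of $D_0D_1r$ on $\M_J$. Here $R=\deg r$ is a multiple of $p$, with $R=\frac{5\tau}{4p}+O(1)$ for $p\ge5$ and $R=d+\frac{2\tau}3-\frac\ell{12}+O(1)$ for $p=3$.
\end{itemize}
Note that $D_0D_1$ is exactly equidistributed among the classes of any modulus and any level at most $\ell$. Put $\OO=\Fq[T^p]$.

\begin{proposition}\label{prop:wr}
For every monic $s\in\OO$ with $\deg s\le\ell/2$,
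\[
\E_G\max_{f_0}\Bigl|\E_{f\in\M_{d+\tau},\ f\equiv f_0\bmod s}\ \sigma(\Wr(f,G))-1\Bigr|\lesssim|s|^2q^{-\ell/(10p)}.
\]
\end{proposition}

\subsection{Wronskians as a lattice}
Identify $\Fq[T]$ with $\OO^p$ by the basis $1,T,\dots,T^{p-1}$, so that the height is $\hgt x=\lfloor\deg x/p\rfloor$. Let $\CC(x)=-d^{p-1}x/dT^{p-1}$ be the last coordinate. It vanishes exactly on derivatives, and $\CC(xy)$ is the standard inner product with the coordinates of $y$ reversed. Put
\[
L_y=\{x:\CC(xy)=0\},\qquad L^G=L_{G^{p-2}},\qquad L(k)=L\cap\A_{pk}.
\]
If $y$ is primitive, that is, free of $p$-th powers, then
\begin{equation}\label{eq:dim}
\dim L_y(k)\ge(p-1)k-\hgt y,
\end{equation}
with equality when all minima of $L_y$ are at most $k$.

We have $D\in L^G$ exactly when $D/G^2$ is the derivative of a rational function. Delete from the partial fraction expansion of that function all terms with exponent divisible by $p$. As $G$ is squarefree, what remains has the form $f/G$, and we obtain $\Wr(\A_M,G)=L^G\cap\A_{M+d-1}$ for $M\ge d$. So for $f$ as in Proposition~\ref{prop:wr}, the Wronskian is uniformly distributed on
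\begin{equation}\label{eq:coset}
\{D\in L^G\cap\M_J:\ D\equiv\Wr(f_0,G)\bmod s\}.
\end{equation}
If $p=2$, then $L^G$ is the set of all squares, and the proposition follows with no error term.

From now on $p$ is odd. Put
\[
y=rG^{p-2},\qquad Y=\hgt y,\qquad X=J-R,\qquad k=\lfloor X/p\rfloor+1.
\]
Then $y$ is primitive, and $rx\in L^G$ if and only if $x\in L_y$.

\subsection{Two estimates for $p\ge5$}

\begin{lemma}\label{lem:flat}
If $pk_1\ge2d$, then $\E\,|L^G(k_1)\cap L^{G'}(k_1)|\lesssim q^{3\ell+(p-1)(k_1-2d/p)}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a uniformly random $\Fq$-linear form on $\OO$, and put
\[
\KK(G,\lambda)=\{v\in\A_{d+1}:\ \lambda\CC(\Wr(a,v)G^{p-2})=0\text{ for all }a\in\A_{d+1}\}.
\]
We first show that $\E|\KK|\lesssim q^{3\ell}$, by removing one prime at a time. Write $G=G_0\pi$ and $\lambda_0(c)=\lambda(\pi^pc)$. Then $\lambda_0$ is uniform and independent of $(G_0,\pi)$. Define $\KK_0=\KK(G_0,\lambda_0)$ with $\deg G_0$ in place of $d$. The multiples of $\pi$ have index at most $|\pi|$ in $\KK$, and $\pi v\in\KK$ implies $v\in\KK_0$. Hence
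\[
|\KK|\le|\pi|\cdot\#\{v\in\KK_0:\pi v\in\KK\}.
\]
Integration by parts gives
\[
\CC(\Wr(a,\pi v)G^{p-2})=-2\CC\bigl(a\pi^{p-1}G_0^{p-3}\Wr(v,G_0)\bigr)\equiv-2a\dot\pi^{p-1}G_0^{p-3}\Wr(v,G_0)\pmod\pi.
\]
If $\pi\nmid\Wr(v,G_0)$, these values cover $\OO/\pi^p\OO\cong\Fq[T]/\pi$. Then at most one of the $|\pi|$ forms $\lambda$ compatible with $\lambda_0$ has $\pi v\in\KK$. A given nonzero $\Wr(v,G_0)$ is divisible by $\pi$ with probability $O(N/|\pi|)$, and $\Wr(v,G_0)=0$ only for $v\in\Fq G_0$. Therefore $\E|\KK|\le q|\pi|+O(N)\,\E|\KK_0|$, and $O(1)$ such steps prove the claim.

By orthogonality, $|L^G(k_1)\cap L^{G'}(k_1)|$ is $|L^{G'}(k_1)|$ times the probability that $D\mapsto\lambda\CC(DG^{p-2})$ vanishes on $L^{G'}(k_1)$. This event implies $G'\in\KK(G,\lambda)$, so its mean probability is $\lesssim q^{3\ell-d}$. The vectors $\Wr(T^i,G')$ with $i<p$ show that the minima of $L^{G'}$ are at most $d/p+1$. So~\eqref{eq:dim} gives $|L^{G'}(k_1)|\ll q^{(p-1)k_1-(p-2)d/p}$.
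\end{proof}

If $y\ne y'$, then $L_y\cap L_{y'}$ has rank $p-2$. Let $e_i$ be its minima, define $t\ge0$ by $\sum e_i=2Y-t$, and put $t_0=\lfloor\ell/(2p)\rfloor$.

\begin{lemma}\label{lem:torsion}
We have $\E\,q^t\mathbf 1_{y\ne y',\ t>t_0}\lesssim q^{-t_0}$.
\end{lemma}

\begin{proof}
Let $b^p$ be the monic content of $y\wedge y'$, and put $t_\infty=2Y-\hgt(y\wedge y')$, so that $t=\deg b+t_\infty$. Let $y_0$ be the product of the primes common to $y$ and $y'$. Put
\[
m_0=\deg y_0,\quad m_1=d+R-m_0,\quad b_0=(b,y_0),\quad b_1=b/b_0,\quad l=(t_\infty-1)^+,\quad t_1=\deg b_1+l.
\]
Thus $t\le\deg b_0+t_1+1$.

Since $y$ is primitive, $y'\equiv cy\bmod b^p$ for some $c\in\OO$. Each prime of $b$ therefore divides $y$ and $y'$ to the same power, which is at most $p-2$. So $x=y'/y$ is congruent to $c$ modulo $b_0^2b_1^p$. Likewise $|x-c'|<q^{-pl}$ for some $c'\in\Fq((T^{-p}))$. For $l=0$ take $c'=1$; otherwise take $c'=y_i'/y_i$, where $y_i$ is a coordinate of height $Y$. Hence $x$ is a $p$-th power in the group $\Gamma$ of invertible classes of modulus $b_0^2b_1^p$ and level $2\deg b_0+pt_1$. We have $[\Gamma:\Gamma^p]=|b_0|q^{(p-1)t_1}$. Also $\dot x/x$ is nonzero and has absolute value less than $q^{-pl}$. Its denominator has degree $2m_1$ and its numerator is divisible by $b_0b_1^p$. Thus
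\begin{equation}\label{eq:apriori}
\deg b_0+pt_1\le2m_1.
\end{equation}

There are $O(1)$ patterns of coincidence between the primes of $y$ and $y'$, and each has probability $\lesssim q^{-m_0}$. Fix the pattern and the common primes, and let the other primes vary independently. Then $x=z'/z$, where $z,z'$ are independent copies of a product of primes of total degree $m_1$, raised to the exponents $1$ or $p-2$. For given $(b_0,b_1,l)$, orthogonality and~\eqref{eq:RH} bound the probability that $z,z'$ are invertible and $x\in\Gamma^p$ by
\[
\frac1{[\Gamma:\Gamma^p]}\sum_{\chi^p=1}|\E\chi(z)|^2\lesssim|b_0|^{-1}q^{-(p-1)t_1}+q^{-m_1}.
\]
For each $t_1$ there are $O(q^{t_1})$ triples $(b_0,b_1,l)$. So the expectation in the lemma is
\[
\lesssim\max\bigl(q^{-m_0-(p-3)t_1}+|b_0|q^{-m_0+2t_1-m_1}\bigr),
\]
the maximum being subject to~\eqref{eq:apriori}, $\deg b_0\le m_0$ and $m_0+t_1\ge t_0$. The first term is at most $q^{-t_0}$. The second is at most $q^{-m_1/5}\min(1,q^{2m_1-m_0})\le q^{-d/20}$.
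\end{proof}

\subsection{A bilinear estimate}

\begin{lemma}\label{lem:bilinear}
Let $p$ be odd. Let $\beta:\M_X\to[-1,1]$ have sum zero on every class of level at most $\ell/2$. Then
\[
\E_y\Bigl|\sum_{x\in L_y\cap\M_X}\beta(x)\Bigr|\lesssim q^{(p-1)k-Y-\ell/(10p)}.
\]
\end{lemma}

\begin{proof}[Proof for $p\ge5$]
The vectors $r^{p-1}\Wr(T^i,G)$ show that equality holds in~\eqref{eq:dim} for $L_y(k)$. Extend $\beta$ by zero to $\A_{pk}$. Call a linear form $\xi$ on $\A_{pk}$ \emph{major} if it vanishes on $s\A_{p(k-t_0)}$ for some nonzero $s\in\OO$ with $\hgt s\le t_0$, and \emph{minor} otherwise. By hypothesis $\hat\beta$ vanishes at major forms. Let $\Xi_j$ be the space of forms on $\A_{pj}$ which vanish on $L_y(j)+L_{y'}(j)$. By Fourier inversion, Cauchy--Schwarz and Parseval, the left side is at most
\[
q^{(p-1)k-Y}\sum_{\xi\text{ minor}}|\hat\beta(\xi)|\,\PP\bigl(\xi(L_y(k))=0\bigr)\le q^{(p-1)k-Y}\bigl(\E\,\#\{\xi\in\Xi_k\text{ minor}\}\bigr)^{1/2}.
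\]
It suffices to show that the last expectation is $\lesssim q^{-t_0}$.

Since $k+Y=d+\tau/p+O(1)$, the pairs $y=y'$ contribute $\lesssim q^{k+Y-d-R}\ll q^{-\tau/(4p)}$. For $y\ne y'$, inequality~\eqref{eq:dim} gives
\[
\dim\Xi_j\le D(j):=2Y-(p-2)j+\dim(L_y\cap L_{y'})(j)=t+\sum_i(e_i-j)^+.
\]
There are three cases.

\emph{(a) $\max e_i\le k-t_0$ and $t\le t_0$.} For $\xi\in\Xi_k$, the $t_0+1$ forms $x\mapsto\xi(T^{pi}x)$ with $0\le i\le t_0$ lie in $\Xi_{k-t_0}$, which has dimension at most $t_0$. They are dependent, so $\xi$ is major.

\emph{(b) $\max e_i\le k-t_0$ and $t>t_0$.} Here $|\Xi_k|\le q^t$, and Lemma~\ref{lem:torsion} applies.

\emph{(c) $\max e_i>k-t_0$.} Put $k_0=\lceil2Y/(p-2)\rceil$ and $k_1=k_0+R/p$. Then
\[
k_1=\frac{2d}p+\frac R{p-2}+O(1),\qquad k-k_0=\frac\tau p-\frac R{p-2}+O(1).
\]
The function $D(j)$ is nonincreasing, and strictly decreasing for $k_0\le j\le k-t_0$. Hence $|\Xi_k|\le q^{t_0+k_0-k}|(L_y\cap L_{y'})(k_0)|$. Cauchy--Schwarz in $r$, the divisor bound and Lemma~\ref{lem:flat} give
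\begin{align*}
\E|(L_y\cap L_{y'})(k_0)|&\le1+\sum_{0\ne x\in\A_{pk_0}}\E_r\,\PP_G(rx\in L^G)^2\\
&\lesssim1+q^{-R}\,\E|L^G(k_1)\cap L^{G'}(k_1)|\lesssim q^{3\ell+R/(p-2)}.
\end{align*}
So this case contributes $\lesssim q^{t_0+3\ell+2R/(p-2)-\tau/p}\ll q^{4\ell-\tau/(6p)}\le q^{-\ell}$.
\end{proof}

\begin{proof}[Proof for $p=3$]
Here $2k-Y=\ell/12+O(1)$. We use vector products, as in Heath-Brown's work on $x^3+2y^3$~\cite{HB2}. By Cauchy--Schwarz the square of the left side is $\lesssim q^{-3Y}S$, where
\[
S=\sum_{x,x'\in\M_X}\beta(x)\beta(x')\,\#\{y\text{ monic and primitive}:\ \hgt y\le Y,\ x,x'\in L_y\}.
\]
A primitive vector of height $e<k$ has $q^{k-e}$ multiples in $\A_{3k}$ and is orthogonal to $O(q^{2Y-e})$ vectors $y$. So there are $O(q^{3k})$ proportional pairs $(x,x')$, and they contribute $\lesssim q^{2k+2Y}$.

For any other pair, view the coordinates of $x\wedge x'$ as binary forms of degree $2k-2$, and let $\mathfrak g$ be their common zero divisor on $\mathbb P^1$. There is exactly one monic primitive $y$ orthogonal to $x$ and $x'$, and its height is $2k-2-\deg\mathfrak g$. By M\"obius inversion, the indicator of $\hgt y\le Y$ equals $\sum_{\mathfrak s\le\mathfrak g}c(\mathfrak s)$, a sum over effective divisors with $c(\mathfrak s)\lesssim1$.

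For fixed $x'$, the condition that $x\wedge x'$ vanishes on $\mathfrak s$ depends only on a class of $x$ of level $3\deg\mathfrak s$. So the terms with $\deg\mathfrak s\le\ell/6$ vanish when summed over all pairs, and omitting the proportional pairs changes them by $\lesssim q^{3k+\ell/6}$. The remaining terms involve only pairs whose $y$ has height $Y'<2k-\ell/6$. Both minima of $L_y$ are then less than $k$, so $|L_y(k)|=q^{2k-Y'}$. The number of these pairs is $\ll\sum_{Y'}q^{3Y'+2(2k-Y')}\ll q^{6k-\ell/6}$. Altogether
\[
q^{-3Y}S\lesssim q^{2k-Y}+q^{3(2k-Y)-\ell/6}\ll q^{2(2k-Y)-\ell/12}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:wr} for odd $p$}
Let $\sigma_1$ be the density of $D_0D_1$ on $\M_X$. Then
\[
\sigma(D)-1=\E_r\,q^R\mathbf 1_{r\mid D}\bigl(\sigma_1(D/r)-1\bigr)+\E_r\bigl(q^R\mathbf 1_{r\mid D}-1\bigr).
\]
We average over the set~\eqref{eq:coset}, which has $\gg|s|^{-1}q^{R+(p-1)k-Y}$ elements by~\eqref{eq:dim}. Note that $(r,s)=1$. For each residue $x_0$ modulo $s$, the function $(\sigma_1(x)-1)\mathbf 1_{x\equiv x_0}$ has sum zero on all classes of level at most $\ell/2$. Applying Lemma~\ref{lem:bilinear} to each of these $|s|$ functions disposes of the first term.

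In the second term, a given $r$ contributes nothing if $L^G\cap\A_{J-\deg s}$ covers all residues modulo $r$. For $p\ge5$ this always holds, since $\Wr(ra,G)\equiv\dot raG\bmod r$ and $2R\le d$.

For $p=3$, let $e_1\le e_2$ be the minima of $L_y$ and put $k'=k-1-\hgt s$. On $L^G(k'+R/3)$, which has dimension at least $2k'-Y+R$, reduction modulo $r$ has kernel $rL_y(k')$. So it is onto if $e_2\le k'$. Otherwise $e_1<Y-k'$, and $|L_y(k)|\le q^{2k-Y}+q^{k-e_1}$. Counting the $y$ orthogonal to a primitive vector of height $e$ gives $\PP(e_1=e)\lesssim q^{2e-Y}$. Hence these $y$ contribute
\[
\lesssim|s|\sum_{e<Y-k'}q^{2e-Y}(1+q^{Y-k-e})\ll|s|^2q^{Y-2k}\ll|s|^2q^{-\ell/12}.\tag*{\qed}
\]

\section{Proof of Theorem~\ref{thm:moment}}\label{sec:moment}

We keep $\tau$ and $\ell$ from Section~\ref{sec:wr}. Let $h$ be a random prime of degree $H$ if $H\le3\ell$, and a rough random product of degree $H$ otherwise. It is uniform on its set of values, which we take as $\HH$. Let $e$ be a random prime of a prescribed degree in $(\ell,3\ell]$, put $d=N+\deg e-\tau$, and let $g$ be a rough random product of degree $\gamma=d-H$. We apply Section~\ref{sec:wr} with $G=gh$.

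\subsection{Almost every pair has many smooth directions}
Put $j=\lfloor\ell/(200p^2)\rfloor$.

\begin{lemma}\label{lem:directions}
We have $\E_h\E_{f\in\M_N}\bigl|\E_{e,g}\,\sigma(\Wr(ef,gh))-1\bigr|\lesssim q^{-j/2}$.
\end{lemma}

\begin{proof}
Fix $h$. On $\M_{d+\tau}$ put $\sigma_g(v)=\sigma(\Wr(v,gh))$ and $\Phi=\E_g\sigma_g-1$. The average over $f$ equals $\E_{e,f}\Psi(f)\Phi(ef)$ for some $\Psi:\M_N\to\{\pm1\}$. Collecting the terms with $ef=v$, we write it as $\E_v\Psi^*(v)\Phi(v)$ with $\Psi^*\lesssim1$. It is therefore at most $\sum_\xi|\hat\Phi(\xi)\widehat{\Psi^*}(\xi)|$.

Call $\xi$ \emph{special} if it vanishes on $hs\A_\gamma$ for some monic $s\in\OO$ with $\hgt s<j$. The function $\sigma_g$ is invariant under translation by $ghT^{pi}$ for $i<j$. So $\hat\sigma_g(\xi)=0$ unless $\xi(ghT^{pi})=0$ for all these $i$. If $\xi$ is not special, these are $j$ independent affine conditions on $g\in\M_\gamma$, and they hold with probability $\lesssim q^{-j}$. Then $|\hat\Phi(\xi)|^2\lesssim q^{-j}\E_g|\hat\sigma_g(\xi)|^2$. By Parseval such $\xi$ contribute $\lesssim q^{-j/2}$.

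Now fix one of the at most $q^j$ values of $s$. For the corresponding $\xi$ we may replace $\Psi^*$ by its average over classes of modulus $hs$ and level $H+\tau\le N$. On the class $Z$ this average is $\E_e\bar\Psi(e^{-1}Z)$, where $\bar\Psi$ is the class average of $\Psi$. Decompose $\bar\Psi$ under the action of the group of invertible classes. By~\eqref{eq:RH}, the nontrivial characters leave a function of $L^2$ norm $\ll Nq^{-\ell/2}$. The invariant part is a function of $(v,hs)$ bounded by $1$.

Put $h_0=h$ if $H\le4j$ and $h_0=1$ otherwise. Only a proportion $O(q^{-4j})$ of all $v$ share a factor with $h/h_0$. So, up to an error $\lesssim q^{-2j}$ in $L^2$, the class average of $\Psi^*$ is a bounded function of $v$ modulo $s'=h_0^ps$. The forms belonging to $s$ therefore contribute
\[
\lesssim q^{-2j}+\max_{v_0}|\E_{v\equiv v_0\bmod s'}\Phi(v)|.
\]
We bound the last term by its sum over all monic $s'\in\OO$ of height less than $5j$, average over $h$, and use Proposition~\ref{prop:wr}. The special forms contribute in all $\lesssim q^{-j}+q^{(6+10p)j-\ell/(10p)}\ll q^{-j}$.
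\end{proof}

\subsection{The fourth moment}
Let $\BB(y)$ be the set of pairs $(h,f)$ in the inner sum of the theorem. For distinct pairs in $\BB(y)$,
\begin{equation}\label{eq:det}
f_1h_2-f_2h_1=aF,\qquad0<|a|<K.
\end{equation}
Given $(h_1,f_1)$, the value of $a$ determines $h_2$ modulo $h_1$, hence $(h_2,f_2)$. So $|\BB(y)|\le K$.

Let $\ell_*$ be one of the prescribed degrees in $D_1$. Call $(v,G)$ \emph{admissible} if $(v,G)=1$ and every prime $\pi\mid\Wr(v,G)$ of degree $\ell_*$ satisfies $\pi\nmid F$ and, when $p=2$, also $\phi_2\ne0$ in the expansion of $v/G$. Let $\sigma^*(v,G)$ be $\sigma(\Wr(v,G))$ for admissible pairs and $0$ otherwise. It is invariant under $v\mapsto v+Gs^Q$ for $Q\deg s<\tau$. For $(h,f)=1$ write $\mu(f)=\mu_1(h,f)+\mu_2(h,f)$, where
\[
\mu_1(h,f)=-\E_{e,g}\,\sigma^*(ef,gh)\mu(ef).
\]

For each prime $\pi$ of degree $\ell_*$, the fraction $ef/G$ is uniform modulo $\pi^3$ as $f$ varies. So the event that $(h,f)=1$ but $(ef,G)$ is inadmissible has probability $\lesssim q^{-\ell}$. Also $\mu(ef)=-\mu(f)$ unless $e\mid f$. Lemma~\ref{lem:directions} now gives $\sum_{h,f}|\mu_2|\lesssim q^{H+N-j/2}$. Since $\mu_2\lesssim1$,
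\[
\sum_y\Bigl|\sum_{\BB(y)}\mu_2\Bigr|^4\le K^3\sum_{h,f}|\mu_2|^4\lesssim|F|K^4q^{-j/2}.
\]

For $\mu_1$ we may fix $e$ and $g$, by convexity. Replace $y$ by $y+ge^{Q-1}s^Q$ and average over $s\in\A_{9\ell}$. Since $12Q\ell<\tau$, this replaces each $ef$ by $ef+gh(es)^Q$, of the same degree, and does not alter the weights. Expand the fourth power. At most $3K^2$ quadruples from $\BB(y)$ consist of two repeated pairs. In any other quadruple some pair, say $(h_1,f_1)$, differs from the other three. Assuming that all four weights are nonzero, we must bound
\begin{equation}\label{eq:four}
\E_{s\in\A_{9\ell}}\prod_{i=1}^4\mu\bigl(ef_i+gh_i(es)^Q\bigr).
\end{equation}

Each of the four Wronskians is a product of $O(1)$ pairwise coprime factors of degree at most $6\ell$. Let $\pi$ be the prime of degree $\ell_*$ in the first. By Lemma~\ref{lem:local}, every Wronskian divisible by $\pi$ supplies an elementary factor at $\pi$, and all other factors have periods coprime to $\pi$. If $K\le q^\ell$, then~\eqref{eq:det} and $\pi\nmid F$ show that $f_1/h_1\not\equiv f_i/h_i\bmod\pi$ for $i\ge2$. So the first shift differs from the others. The substitution $s\mapsto es$ preserves all this, since $e\ne\pi$. By Lemma~\ref{lem:vdc}, the average~\eqref{eq:four} is $O(q^{-c'N})$ for some $c'=c'(q,\varepsilon)>0$.

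The fourth moment is therefore $\lesssim|F|\bigl(K^2+K^4q^{-c'N}+K^4q^{-j/2}\bigr)$. The theorem follows on taking $c$ small enough.\qed

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:all}}\label{sec:proof}

We return to the notation of Section~\ref{sec:dioph}.

\subsection{Type II sums}

\begin{proposition}\label{prop:typeII}
For $0<\varepsilon\le\frac1{10}$ there is $c=c(q,\varepsilon)\in(0,\varepsilon/100]$ with the following property. Suppose that $|\kappa-\frac n3|\le cn$, $\Delta\le cn$ and $(\frac13+\varepsilon)n\le N\le(\frac23+c)n$. Then, for any $|a_m|\le1$,
\[
S:=\sum_{m\in\M_{n-N}}\sum_{f\in\M_N}a_m\mu(f)\mathbf 1_\V(mf)\ll q^{n-\kappa-cn}.
\]
\end{proposition}

\begin{proof}
Let $c_*\le\varepsilon$ be admissible in Theorem~\ref{thm:moment}, and put
\[
c=c_*/100,\qquad k=\lfloor c_*n/3\rfloor,\qquad\rho=\lfloor k/4\rfloor,\qquad H=\deg A+\rho+k-N.
\]
Both $u$ and $w$ are within $cn$ of $n/3$. So for large $n$ we have $\Delta<\rho\le H\le\min(u,w)-\rho$ and $H\le(1-\varepsilon)N$. Take $\HH$ from Theorem~\ref{thm:moment}. The prime factors of its elements have degree at least $\rho$.

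\emph{Step 1: inserting a divisor.} On $\A_{u+\rho}$ put $\omega(0)=0$ and $\omega(z)=q^H\,\PP_{h\in\HH}(h\mid z)\lesssim1$ for $z\ne0$. We claim that
\begin{equation}\label{eq:insert}
\E_{U\in\A_u,\,W\in\M_w}\bigl|\E_{r\in\M_\rho}\,\omega(W-rU)-1\bigr|\lesssim q^{(\Delta-\rho)/2}.
\end{equation}
The averages of $\omega-1$ over the cosets of $U\A_\rho$ have mean square $V(U)=\sum|\widehat{\omega-1}(\xi)|^2$, summed over the $\xi$ vanishing on $U\A_\rho$. If $\xi(b\A_u)\ne0$ for all nonzero $b\in\A_\rho$, then $\xi$ occurs for a proportion $q^{-\rho}$ of the $U$. There are at most $q^{2\rho}$ other forms. For these $|\widehat{\omega-1}(\xi)|=q^{H-u-\rho}\le q^{-2\rho}$, because $b\A_u$ covers all residues modulo each $h$. Hence $\E V(U)\lesssim q^{-\rho}$.

For $U\ne0$ there are $q^u$ cosets, and $W-T^\rho U$ lies in any one with probability at most $q^{-\min(w,\deg U)}$. Since $\E_{U\ne0}\,q^{u-\min(w,\deg U)}\lesssim q^\Delta$, Cauchy--Schwarz gives~\eqref{eq:insert}; the term $U=0$ is negligible.

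By~\eqref{eq:insert} and the divisor bound, it suffices to estimate $S$ with the extra weight $\omega(W-rU)$, for each fixed $r\in\M_\rho$. Put $F=rA+B$. By Lemma~\ref{lem:modulus} the new sum is
\[
\frac{q^H}{|\HH|}\sum_{h\in\HH}\ \sum_{0\ne b\in\A_{u+\rho-H}}\ \sum_{mf\equiv hbA\bmod F}a_m\mu(f).
\]
If $(h,fF)\ne1$, then $(h,UF)\ne1$. As $W$ is uniform modulo $h$, these terms contribute $\lesssim q^{n-\kappa-\rho}$.

\emph{Step 2: H\"older's inequality.} Let $Z(y)$ be the inner sum in Theorem~\ref{thm:moment}, and let $\nu(y)$ count the pairs $(m,b)$ with $my\equiv bA\bmod F$. The remaining terms are $\lesssim\sum_y\nu(y)|Z(y)|$.

Suppose that $(m,b)$ and $(m',b')$ are both counted by $\nu(y)$. Then $mb'\equiv m'b\bmod F$, and this is an equality because both sides have degree less than $n-\kappa-k\le\deg F$. So $(m,b)=e(m_0,b_0)$ and $(m',b')=e'(m_0,b_0)$, with $(m_0,b_0)=1$ and $e,e'\in\M_i$ for some $i$. There are at most $q^{n-\kappa-k-2i}$ choices of $(m_0,b_0)$, and then at most $|(e,e',F)|$ choices of $y$. Since $\sum_{e,e'\in\M_i}|(e,e',F)|\lesssim q^{2i}$,
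\[
\sum_y\nu(y)^{4/3}\le\sum_y\nu(y)^2\lesssim q^{n-\kappa-k}.
\]
Theorem~\ref{thm:moment} applies with $K=q^k$, and $\deg F\le n-\kappa+2cn+\rho$. Therefore
\[
\sum_y\nu(y)|Z(y)|\lesssim q^{\frac34(n-\kappa-k)}\bigl(|F|q^{2k}\bigr)^{1/4}\le q^{n-\kappa+(2cn+\rho-k)/4}.
\]
Each of the three contributions is $O(q^{n-\kappa-cn})$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
First fix $q$. With the constants of Proposition~\ref{prop:typeII}, put $c_0=c(q,\frac1{10})$, $c_1=c(q,c_0/2)$ and $\delta_q=c_1/4$. Assume~\eqref{eq:range} with $\delta=\delta_q$. If $\kappa<(\frac13-c_1)n$ or $\Delta>c_1n$, then $3\kappa-\Delta\le(1-c_1/4)n$, and Proposition~\ref{prop:weil} applies.

Otherwise we use Vaughan's identity on $\M_n$,
\[
\Lambda=\mu_\le*\deg-\mu_\le*\Lambda_\le*1+\mu_>*\Lambda_>*1,
\]
where $\mu$ is cut at degree $(\frac13+\frac{c_0}2)n$ and $\Lambda$ at degree $(\frac13-c_0)n$. Sum it against $\mathbf 1_\V-q^{-\kappa}$, recalling that $\sum_{\M_n}\Lambda=q^n$. The first two terms involve divisors of degree at most $(\frac23-\frac{c_0}2)n$, with coefficients $O(n)$. By Lemma~\ref{lem:typeI} they contribute $O(q^{n-\kappa-c_1n})$.

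In the third term the M\"obius variable has degree $N$ between $(\frac13+\frac{c_0}2)n$ and $(\frac23+c_0)n$, and $\Lambda_>*1\le n$. The constant $q^{-\kappa}$ contributes nothing, since $\sum_{\M_N}\mu=0$. We apply Proposition~\ref{prop:typeII} with $\varepsilon=c_0/2$ for $N\le n/2$, and with $\varepsilon=\frac1{10}$ for $N>n/2$. This proves the theorem with $\delta_q$ in place of $\delta$.

If $q>23172$, we may take $\delta=\frac1{100}$. Indeed Proposition~\ref{prop:weil} covers $\Delta\ge n/10$, and Proposition~\ref{prop:large} with $\lambda=\frac34$ covers $\Delta<n/10$. So $\delta=\min(\frac1{100},\min_{q\le23172}\delta_q)$ works for all $q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Take $\kappa=\lfloor(\frac13+\delta)n\rfloor$. As $n$ increases, $n+\kappa$ increases by $1$ or $2$. So for each large $i$ there is an $n$ with $|n+\kappa-2d_i|\le1$, and~\eqref{eq:main} holds for this $n$. Proper prime powers contribute $O(q^{n/2})$. Hence $\V_n(\alpha,\kappa)$ contains a prime $\pi$, and $\nrm{\alpha\pi}\le q^{-\kappa-1}<|\pi|^{-1/3-\delta}$.
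\end{proof}

\section{Limits of the method}\label{sec:limits}

H\"older's inequality in Proposition~\ref{prop:typeII} gives a saving when $K$ exceeds $|F|/|\V|$, which is about $q^{(3\kappa-n)/2}$. The size of $\delta$ is thus governed by the range of $K$ in Theorem~\ref{thm:moment}. That range is short, mainly because Lemma~\ref{lem:vdc} halves the saving for each factor of the Wronskians. All constants are effective, but we have not computed $\delta$.

We do not prove the conjecture $\theta(\alpha)\ge1$ stated in~\cite{Mo}, and for small $q$ we do not reach the exponent $\frac12$. The natural route to $\frac12$ is to apply Lemma~\ref{lem:vdc} along progressions inside a single Diophantine set. This would need smooth values of $\Wr(f,G)$ with both $f$ and $G$ confined to sparse sets, whereas Proposition~\ref{prop:wr} lets them range over dense sets.

\end{document}
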